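\documentclass[12pt]{amsart}

\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{maincorollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CH}{\mathbb{C}\mathrm{H}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Riemannian Lagrangian foliations]{Riemannian Lagrangian foliations\\on homogeneous K\"ahler manifolds}
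\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53D12; Secondary 53C12, 53C30, 53C35, 32M10}
\keywords{Lagrangian foliation, Riemannian foliation, homogeneous K\"ahler manifold, Hermitian symmetric space, normal $j$-algebra, tube type}

\begin{abstract}
We classify Riemannian foliations with Lagrangian leaves on all homogeneous K\"ahler manifolds. Apart from families of parallel curves on hyperbolic plane factors, a simply connected homogeneous K\"ahler manifold carries at most one such foliation up to congruence, and this foliation is homogeneous. An irreducible Hermitian symmetric space carries one precisely when it is a complex hyperbolic space or a non-compact space of tube type.
\end{abstract}

\maketitle

\section{Introduction}

A foliation of a K\"ahler manifold $M$ is \emph{Lagrangian} if the complex structure $J$ interchanges the tangent and normal spaces of its leaves. It is \emph{Riemannian} if its leaves are locally the fibers of Riemannian submersions, and \emph{homogeneous} if they are the orbits of a connected Lie group of holomorphic isometries. Homogeneous foliations are Riemannian. The manifold $M$ itself is called homogeneous if its holomorphic isometries act transitively. All our foliations are smooth and have no singular leaves.

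D\'iaz-Ramos, Dom\'inguez-V\'azquez and Hashinaga~\cite{DDH} determined the homogeneous Lagrangian foliations of complex space forms. There is none on $\CP^n$, and up to congruence there is exactly one on $\C^n$ and on $\CH^n$, $n\geq2$. They proposed the same problem for Hermitian symmetric spaces of non-compact type and higher rank, where it was open even for subgroups of the solvable Iwasawa group. We solve this problem under weaker hypotheses on both the space and the foliation: the space may be any homogeneous K\"ahler manifold, and the foliation need only be Riemannian.

\begin{maintheorem}
Let $M=D_1\times\dots\times D_m\times M'$ be a simply connected homogeneous K\"ahler manifold, where $D_1,\dots,D_m$ are those de Rham factors of $M$ that are hyperbolic planes, and $D_i$ has curvature $-c_i^2$, $c_i>0$. Then $M$ carries a Riemannian Lagrangian foliation if and only if it carries a standard one. In that case:
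\begin{enumerate}[{\rm(a)}]
\item Up to holomorphic congruence, $M'$ carries exactly one Riemannian Lagrangian foliation. It is standard, and in particular homogeneous.
\item The Riemannian Lagrangian foliations of $M$ are the products $\cF_1\times\dots\times\cF_m\times\cF'$, where $\cF'$ is as in {\rm(a)}, and $\cF_i$ consists of the curves parallel to a complete curve in $D_i$ with geodesic curvature $\lvert\kappa\rvert\leq c_i$.
\item Such a product is homogeneous if and only if each $\cF_i$ consists of horocycles, or of a geodesic and its equidistant curves.
\item All these foliations descend to every homogeneous K\"ahler manifold whose universal cover is $M$.
\end{enumerate}
\end{maintheorem}

Standard foliations are obtained as follows. Let $S$ be a simply connected split solvable Lie group with a left-invariant K\"ahler structure, and let $H$ be a connected abelian normal subgroup whose Lie algebra is a Lagrangian subspace of $\g{s}$. The orbits $Hs=sH$ are left translates of $H$, so they form a homogeneous Lagrangian foliation. We call a foliation \emph{standard} if it is holomorphically congruent to one of these. The two examples of~\cite{DDH} are standard. So is the foliation of a homogeneous tube domain $V+i\Omega$ over a convex cone, with its Bergman metric, by the translates of $V$. Proposition~\ref{prop:criterion} gives an algebraic test for existence. For a homogeneous Siegel domain, it asks that the defining Hermitian map be real on some real form of the space on which it is defined. For symmetric spaces the outcome is the following.

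\begin{maincorollary}
A simply connected Hermitian symmetric space carries a Riemannian Lagrangian foliation if and only if each of its de Rham factors is a complex Euclidean space, a complex hyperbolic space, or a non-compact space of tube type. On an irreducible space $V+i\Omega$ of tube type and rank at least two, every such foliation is holomorphically congruent to $\{V+iy:y\in\Omega\}$.
\end{maincorollary}

Thus the irreducible non-compact spaces without such a foliation are those of the groups $\s{SU}(p,q)$ with $2\leq p<q$, $\s{SO}^*(4r+2)$ with $r\geq2$, and $\s{E}_6^{-14}$. Some metric hypothesis on the foliation is needed for results of this kind, since Lagrangian foliations can be deformed by arbitrary symplectomorphisms.

Besides~\cite{DDH}, the following work is close to ours. Hashinaga and Kajigaya~\cite{HK} classified the Lagrangian orbits of subgroups of the Iwasawa group of $\CH^n$, and Miebach~\cite{Miebach} studied totally real subalgebras of its nilradical. Riemannian Lagrangian foliations appear, under the name of Lagrangian frames, in the work of Quiroga-Barranco and Vasilevski~\cite{QV} on Toeplitz operators on the ball. Recently, Podest\`a~\cite{Podesta} proved that a compact K\"ahler manifold with a Riemannian foliation by minimal Lagrangian leaves is flat. The local facts in Lemma~\ref{lemma:local} can be found in his paper. We also rely on the structure theory of homogeneous K\"ahler manifolds~\cite{Do,DN,GV,PS}.

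The first step of the proof is to produce Killing fields. Liouville's theorem for biharmonic functions shows that all covariant derivatives of the curvature are constant along the leaves, which are flat. It follows that, at each point, the foliation is osculated by the orbits of an abelian group (\S\ref{subsec:osculating}). As in~\cite{DDH}, one must then exclude rotational components in this group. We do so by an argument that uses only the completeness of the metric (\S\ref{subsec:split}). This reduces the problem to abelian subalgebras of half dimension in a normal $j$-algebra, which can be classified by induction on the rank (\S\ref{subsec:abelian}). Finally, the uniqueness of the osculating foliation forces the original one to coincide with it (\S\ref{subsec:end}).

Section~\ref{sec:prelim} collects the background on homogeneous K\"ahler manifolds and on foliations. The Main Theorem and the Corollary are proved in Section~\ref{sec:proof}.

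\section{Preliminaries}\label{sec:prelim}

Our conventions are $\omega(X,Y)=\langle JX,Y\rangle$ and $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, and $\ominus$ denotes orthogonal complement. For a simply connected homogeneous K\"ahler manifold $M$, let $G$ be the identity component of its group of holomorphic isometries. We regard the elements of its Lie algebra $\g{g}$ as holomorphic Killing fields. Each $\xi\in\g{g}$ has a \emph{potential}, that is, a real function $f$ with $\grad f=J\xi$. The potentials form a finite-dimensional $G$-module $\cP$, and $\cP/\R\cong\g{g}$.

\subsection{Homogeneous K\"ahler manifolds}\label{subsec:hkm}\hfill

A left-invariant K\"ahler structure on a Lie group amounts to an inner product and an orthogonal complex structure on its Lie algebra $\g{s}$ such that $\omega$ is a cocycle and
\begin{equation}\label{eq:int}
[JX,JY]=[X,Y]+J[JX,Y]+J[X,JY].
\end{equation}
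We say that $\g{s}$ is \emph{split solvable} if it is solvable and every $\ad(X)$ has real eigenvalues. If moreover $\omega(X,Y)=\phi([X,Y])$ for some $\phi\in\g{s}^*$, then $\g{s}$ is a \emph{normal $j$-algebra}. By a \emph{model} we mean a split solvable K\"ahler Lie algebra that is an orthogonal sum $\g{s}=\g{r}\oplus\g{b}$ of a $J$-invariant abelian ideal $\g{r}$ and a $J$-invariant subalgebra $\g{b}$ which is a normal $j$-algebra. It is a model \emph{of $M$} if its simply connected group $S$ is holomorphically isometric to $M$. We then view $S$ as a simply transitive subgroup of $G$.

We will use two known theorems. The first is due to Dorfmeister and Nakajima~\cite{DN}. The second is due to Gindikin and Vinberg~\cite{GV} for split solvable groups and to Dorfmeister~\cite{Do} in general. (He shows that every solvable K\"ahler Lie algebra is a so-called modification of a model, and modifications do not change the K\"ahler manifold.)

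\begin{theorem}\label{th:structure}
{\rm(i)} Every homogeneous K\"ahler manifold is a holomorphic fiber bundle over a homogeneous bounded domain. The fiber, with the induced metric, is the product of a flat and a compact simply connected homogeneous K\"ahler manifold.

{\rm(ii)} Every simply connected solvable Lie group with a left-invariant K\"ahler structure has a model.
\end{theorem}

The following consequence is presumably known to experts.

\begin{proposition}\label{prop:model}
A simply connected homogeneous K\"ahler manifold $M$ with exact K\"ahler form has a model.
\end{proposition}

\begin{proof}
The base $D$ in Theorem~\ref{th:structure}(i) is contractible, and $M$ has no compact complex submanifolds of positive dimension. Hence the fibers are Euclidean spaces $\C^k$. By Liouville's theorem $G$ permutes them, so it acts on $D$. A Levi decomposition of $\g{g}$ and an Iwasawa decomposition of the Levi factor give $\g{g}=\g{k}_1\oplus\g{q}$, where $\g{q}$ is solvable and $\g{k}_1$ is the fixed algebra of a Cartan involution of the Levi factor. We claim that the connected subgroup $K_1$ with Lie algebra $\g{k}_1$ has a fixed point.

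Connected semisimple linear groups have finite center, so $K_1$ has compact image in every finite-dimensional representation of $G$. In particular, potentials are bounded on $K_1$-orbits. Also, $\mathrm{Aut}(D)^0$ has trivial center~\cite{Kaneyuki}, so it is linear and the image of $K_1$ in it is compact. As $D$ is contractible, its isotropy groups are the maximal compact subgroups. Thus $K_1$ preserves a fiber $F\cong\C^k$.

Suppose that some $\zeta\in\g{k}_1$ has no zero on $F$. Then one of its integral curves is a line $p+tw$ with $w\neq0$. The stabilizer of $F$ is transitive on $F$, so there is $\eta\in\g{g}$ tangent to $F$ with $\eta_p=Jw$. A potential of $\eta$ restricts to a polynomial on $F$ whose derivative at $p$ in the direction $w$ is non-zero. It is therefore unbounded on the line, a contradiction. Hence every one-parameter subgroup of $K_1$ has bounded orbits in $F$. Since $K_1$ is the product of a compact group and finitely many one-parameter groups, it has bounded orbits in $F$, and so a fixed point $o$.

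It follows that the fields in $\g{q}$ span $T_oM$. Let $\g{q}_o\subset\g{q}$ be the isotropy algebra. An element of $\g{q}_o\cap[\g{q},\g{q}]$ acts on $T_oM$ both nilpotently and skew-symmetrically, so it is zero. Hence $\g{q}_o$ has a complement in $\g{q}$ containing $[\g{q},\g{q}]$. This complement is a solvable subalgebra whose group has an open orbit and discrete isotropy. Since it acts by isometries and $M$ is simply connected, it acts simply transitively. Now apply Theorem~\ref{th:structure}(ii).
\end{proof}

Next we recall the structure of a normal $j$-algebra $\g{s}$, see~\cite[Chapter~2]{PS}. The space $\g{a}=\g{s}\ominus[\g{s},\g{s}]$ is an abelian subalgebra. It has a basis $A_1,\dots,A_r$, with dual basis $\alpha_1,\dots,\alpha_r$, such that $\g{s}=\g{s}(0)\oplus\g{s}(\half)\oplus\g{s}(1)$, where
\[
\g{s}(0)=\g{a}\oplus\bigoplus_{i<j}\g{s}^-_{ij},\qquad
\g{s}(\half)=\bigoplus_i\g{u}_i,\qquad
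\g{s}(1)=\bigoplus_i\R E_i\oplus\bigoplus_{i<j}\g{s}^+_{ij}.
\]
Here $E_i=JA_i$ spans the root space of $\alpha_i$, while $\g{u}_i$ and $\g{s}^\pm_{ij}$ are the (possibly zero) root spaces of $\alpha_i/2$ and $(\alpha_i\pm\alpha_j)/2$. The summands are orthogonal, $J\g{u}_i=\g{u}_i$ and $J\g{s}^-_{ij}=\g{s}^+_{ij}$. From~\eqref{eq:int} one gets
\begin{equation}\label{eq:brackets}
[E_j,X]=-JX,\qquad [T,Ju]=J[T,u],\qquad [Ju,Jv]=[u,v]
\end{equation}
for $X\in\g{s}^-_{ij}$, $T\in\g{s}(0)$ and $u,v\in\g{s}(\half)$. We call the index $i$ \emph{isolated} if $\alpha_i$ is the only root involving $\alpha_i$. Then $\R A_i\oplus\R E_i$ is a direct summand of $\g{s}$, and it corresponds to a hyperbolic plane factor.

Any model $\g{s}=\g{r}\oplus\g{b}$ can be enlarged to a normal $j$-algebra, by the usual construction from a symplectic representation (cf.~\cite{PS}). Let $\hat{\g{s}}=\R A\oplus\R E\oplus\g{s}$, where $A$ and $E=JA$ are unit vectors orthogonal to $\g{s}$. Keep the brackets $[\g{b},\g{s}]$, let $\g{b}$ commute with $A$ and $E$, and put
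\[
[A,E]=E,\qquad [A,u]=\half u,\qquad [E,u]=0,\qquad [u,v]=\omega(u,v)E\qquad(u,v\in\g{r}).
\]
Since $\omega$ is a cocycle, $\g{b}$ acts on $\g{r}$ by infinitesimally symplectic maps. Hence $\hat{\g{s}}$ is a split solvable Lie algebra. Identity~\eqref{eq:int} holds on $\R A\oplus\g{r}\oplus\R E$ by inspection, and for the remaining pairs it is trivial or inherited from $\g{s}$. Moreover $\omega=\phi([\cdot,\cdot])$ on $\hat{\g{s}}$ if we extend the form $\phi$ of $\g{b}$ by $\phi(E)=1$ and $\phi(A)=\phi(\g{r})=0$. So $\hat{\g{s}}$ is a normal $j$-algebra. As $A$ is orthogonal to $[\hat{\g{s}},\hat{\g{s}}]$ and $E$ is a root vector, $(A,E)$ is one of its pairs $(A_i,E_i)$. On $\g{s}$, the two brackets agree modulo $\R E$.

\subsection{Riemannian Lagrangian foliations and Killing fields}\label{subsec:foliations}\hfill

Let $\cF$ be a Riemannian Lagrangian foliation on a complete K\"ahler manifold of complex dimension $n$. Let $\cV$ be its tangent distribution and $\cH=J\cV$. In this subsection and in \S\ref{subsec:osculating}, the letters $U,V,W$ denote vectors in $\cV$ (\emph{vertical}), and $X,Y,Z$ vectors in $\cH$ (\emph{horizontal}). Projecting $\nabla$ onto $\cV$ and $\cH$ gives a connection $\bar\nabla$ that preserves $\cV$, $\cH$, $J$ and the metric. Let $\rho$ be the reflection equal to $1$ on $\cH$ and $-1$ on $\cV$. The \emph{odd part} of a covariant tensor $T$ is $\half(T-\rho^*T)$, and $T$ is \emph{even} if its odd part vanishes.

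The endomorphism $\Gamma_U=\nabla_U-\bar\nabla_U$ is skew-symmetric, commutes with $J$ and anticommutes with $\rho$. The vector $\Gamma_UV=\Gamma_VU$ is the second fundamental form of the leaves, and
\[
C(U,V,W)=\langle\Gamma_UV,JW\rangle
\]
is a symmetric cubic form on $\cV$ that determines $\Gamma$. We write $\partial$ for $\bar\nabla$ in vertical directions.

\begin{lemma}[{cf.~\cite{Podesta}}]\label{lemma:local}
{\rm(i)} $\nabla_X=\bar\nabla_X$. Thus $\cH$ is integrable with totally geodesic leaves.

{\rm(ii)} The connection $\partial$ is flat along each leaf of $\cF$.

{\rm(iii)} $R$ is even, $R(U,V)=[\Gamma_U,\Gamma_V]$, and $\partial C$ is totally symmetric.
\end{lemma}

\begin{proof}
The tensor $\langle\nabla_XY,JZ\rangle$ is skew-symmetric in $X,Y$ because $\cF$ is Riemannian, and symmetric in $Y,Z$ because $\nabla J=0$. So it vanishes, which gives (i). If $X$ is basic, then $[U,X]$ is vertical, so $\partial_UX=0$ by (i). Hence basic fields and their images under $J$ form local $\partial$-parallel frames, proving (ii). By (i), $\langle R(X,Y)Z,U\rangle=0$. The $J$-invariance of $R$ then shows that $R$ is even. Finally, (ii) gives
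\[
R(U,V)=(\partial_U\Gamma)_V-(\partial_V\Gamma)_U+[\Gamma_U,\Gamma_V].
\]
Separating the terms that commute and anticommute with $\rho$ proves (iii).
\end{proof}

Leaves of foliations of complete manifolds are complete. So the universal cover of a leaf of $\cF$ is the Euclidean space $\R^n$, on which $\partial$ is the ordinary derivative. We denote by $\Sigma_p$ the leaf of $\cH$ through $p$. Along a horizontal geodesic $\gamma$, the Jacobi field with initial value $U\neq0$ and initial derivative $\Gamma_U\dot\gamma$ is a \emph{holonomy field} of $\cF$. It is everywhere vertical and never vanishes~\cite[\S1.4]{GW}.

For a Killing field $\xi$, the pair $(\xi,B)$ with $B=\nabla\xi$ satisfies
\begin{equation}\label{eq:transport}
\nabla_v\xi=Bv,\qquad \nabla_vB=R(v,\xi)
\end{equation}
for all tangent vectors $v$, so it is determined by its value at one point. For two Killing fields, \eqref{eq:transport} and the Bianchi identity give
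\begin{equation}\label{eq:bracket}
\nabla[\xi,\eta]=R(\xi,\eta)-[\nabla\xi,\nabla\eta].
\end{equation}
We also need a theorem of Nomizu~\cite{Nomizu}. Let $M$ be a simply connected real analytic Riemannian manifold, $v\in T_pM$ and $B\in\g{so}(T_pM)$, acting on tensors as a derivation. If $\nabla_v\nabla^kR=B\cdot\nabla^kR$ at $p$ for all $k\geq0$, then there is a Killing field $\xi$ on $M$ with $\xi_p=v$ and $(\nabla\xi)_p=B$.

\section{Proof of the Main Theorem}\label{sec:proof}

From now on, $M$ is a simply connected homogeneous K\"ahler manifold of complex dimension $n$. We call an $n$-dimensional abelian subalgebra of $\g{g}$ \emph{admissible} if its values at every point of $M$ form a Lagrangian subspace.

\subsection{Osculating homogeneous foliations}\label{subsec:osculating}\hfill

Let $\cF$ be a Riemannian Lagrangian foliation on $M$. We write $R^k=\nabla^kR$, a covariant tensor with $k$ derivative slots followed by two pairs of curvature slots.

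\begin{lemma}\label{lemma:curvature}
We have $\partial R^k=0$ for all $k\geq0$.
\end{lemma}

\begin{proof}
We know that $R^0$ is even. Assume that $R^0,\dots,R^k$ are even, and let $P$ be the odd part of $R^{k+1}$. The tensors $\nabla_XR^k=\bar\nabla_XR^k$ and $\partial_UR^k$ are even, whereas $\Gamma_U\cdot R^k$ is odd. Since $\nabla_U=\partial_U+\Gamma_U$, it follows that
\begin{equation}\label{eq:P}
P(X,\dots)=0,\qquad P(U,\dots)=\partial_UR^k.
\end{equation}
So it suffices to prove $P=0$. This gives $\partial R^k=0$ and also continues the induction.

By the Ricci identities, permuting the derivative slots of $R^{k+1}$ changes it by contractions of tensors $R^a\otimes R^b$ with $a+b=k-1$, and these are even. Hence $P$ is symmetric in its derivative slots. By~\eqref{eq:P}, it vanishes when any of them is horizontal. As $\rho J=-J\rho$, the tensor $P$ also inherits the second Bianchi identity and the symmetries of a K\"ahler curvature tensor in its last four slots. The Bianchi identity gives
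\[
P(\dots,U;X,Y,\cdot,\cdot)=-P(\dots,X;Y,U,\cdot,\cdot)-P(\dots,Y;U,X,\cdot,\cdot)=0.
\]
By $J$-invariance and pair symmetry, $P$ vanishes whenever one of the two curvature pairs consists of two horizontal or of two vertical vectors. Thus $P$ is determined by the following tensor on $\cV$:
\[
\Pi(U_0,\dots,U_k,V_1,V_2,V_3,V_4)=P(U_0,\dots,U_k;V_1,JV_2,V_3,JV_4).
\]
By $J$-invariance, $\Pi$ is symmetric in $V_1,V_2$. It is symmetric in $U_k,V_1$ by the Bianchi identity, whose third term has the horizontal vector $JV_2$ in a derivative slot. Using pair symmetry, we conclude that $\Pi$ is totally symmetric. Moreover, the scalar curvature of $M$ is constant, so the double contraction of $R^{k+1}$ over the curvature slots vanishes, and so does that of $P$. For an orthonormal basis $\{e_i\}$ of $\cV$ this reads
\begin{equation}\label{eq:trace}
\sum_{i,j}\Pi(\dots,e_i,e_i,e_j,e_j)=0.
\end{equation}

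Now we work on the universal cover $\R^n$ of a leaf. By~\eqref{eq:P}, $\Pi=\partial T$, where
\[
T(U_1,\dots,U_k,V_1,\dots,V_4)=R^k(U_1,\dots,U_k;V_1,JV_2,V_3,JV_4).
\]
The tensor $\partial^4\Pi=\partial^5T$ is symmetric in its first five slots and in its last $k+5$ slots. These two sets overlap, so it is totally symmetric. Hence the bi-Laplacian $\Delta^2\Pi$, which is a double trace of $\partial^4\Pi$, vanishes by~\eqref{eq:trace}. Both $T$ and $\Pi$ are bounded, since $\lvert R^k\rvert$ and $\lvert R^{k+1}\rvert$ are constant on $M$. A bounded biharmonic function on $\R^n$ is constant, so $\Pi$ is constant. As $\Pi=\partial T$ and $T$ is bounded, we get $\Pi=0$.
\end{proof}

\begin{proposition}\label{prop:osculating}
For each $p\in M$ and $U\in\cV_p$ there is $\xi^U\in\g{g}$ with $\xi^U_p=U$ and $(\nabla\xi^U)_p=\Gamma_U$. These fields form an admissible subalgebra $\g{h}_p$ that spans $\cV$ along $\Sigma_p$, and its connected group $H_p$ satisfies $H_p\cdot\Sigma_p=M$. The orbit foliation $\cF_p$ of $H_p$ has the same tangent space and the same cubic form at $p$ as $\cF$.
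\end{proposition}

\begin{proof}
Lemma~\ref{lemma:curvature} says that $\nabla_UR^k=\Gamma_U\cdot R^k$. Homogeneous metrics are real analytic, so Nomizu's theorem provides the Killing field $\xi^U$. It is holomorphic, because the Lie derivative of $J$ along $\xi^U$ is parallel and vanishes at $p$. We have $[\xi^U,\xi^V]_p=\Gamma_VU-\Gamma_UV=0$, and $(\nabla[\xi^U,\xi^V])_p=0$ by~\eqref{eq:bracket} and Lemma~\ref{lemma:local}(iii). So $\g{h}_p$ is abelian of dimension $n$.

Along each horizontal geodesic from $p$, the field $\xi^U$ is a Jacobi field with the initial conditions of a holonomy field. These geodesics cover $\Sigma_p$. Hence a basis $\xi_1,\dots,\xi_n$ of $\g{h}_p$ is a frame of $\cV$ along $\Sigma_p$. The map
\[
\R^n\times\Sigma_p\to M,\qquad (x,s)\mapsto\Exp\Bigl(\sum x_j\xi_j\Bigr)(s),
\]
pulls back the metric of $M$ to the sum of the metric of $\Sigma_p$ and $\sum\langle\xi_j,\xi_k\rangle(s)\,dx_j\,dx_k$. This is a complete metric, since a curve of finite length stays over a compact subset of $\Sigma_p$. So the map is a covering, and hence a diffeomorphism. Every $H_p$-orbit thus meets $\Sigma_p$, where it is tangent to $\cV$, so it is Lagrangian. The last assertion follows from $\nabla_U\xi^V=\Gamma_VU$.
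\end{proof}

\subsection{Reduction to a split solvable group}\label{subsec:split}\hfill

The next proof uses tube coordinates and their Legendre duals, which are familiar from Hessian geometry~\cite{Shima}.

\begin{lemma}\label{lemma:real}
Let $\g{h}\subset\g{g}$ be admissible. Then $\omega$ is exact, and $\ad(\xi)$ has only real eigenvalues on $\g{g}$ for every $\xi\in\g{h}$.
\end{lemma}

\begin{proof}
Let $\xi_1,\dots,\xi_n$ be a basis of $\g{h}$. The fields $\xi_j$, $J\xi_j$ commute and form a frame. So there are functions $z_j=x_j+iy_j$ on $M$ that are holomorphic coordinates near each point, with $\xi_j=\partial/\partial x_j$ and $J\xi_j=\partial/\partial y_j$. Let $\mu_j$ be a potential of $\xi_j$, and put $g_{jk}=\langle\xi_j,\xi_k\rangle$. Then $g_{jk}$ does not depend on $x$, and $d\mu_j=\sum_kg_{jk}\,dy_k$. In particular, $\omega=\sum dx_j\wedge d\mu_j$ is exact.

Suppose that some $\ad(\xi)$ has a non-real eigenvalue. Then the commuting operators $\partial/\partial x_j$ on $\cP\otimes\C$ have a common eigenfunction $f\neq0$ whose vector of eigenvalues $\lambda\in\C^n$ has imaginary part $b\neq0$. Potentials have holomorphic gradient, so the functions $w_j=\sum_kg^{jk}\,\partial f/\partial\bar z_k$ are holomorphic. They satisfy $\partial w_j/\partial x_k=\lambda_kw_j$, so $w_j=c_je^{\lambda\cdot z}$ for some $c\in\C^n$. Since $\partial\mu_j/\partial\bar z_k=\frac i2g_{jk}$, the function $e^{-\lambda\cdot z}f+2i\,c\cdot\mu$ is holomorphic. It does not depend on $x$, so it is constant. The same reasoning applies to $\bar f$. Thus
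\[
f=e^{\lambda\cdot z}\ell_1(\mu),\qquad \bar f=e^{\bar\lambda\cdot z}\ell_2(\mu)
\]
for complex affine functions $\ell_1$, $\ell_2$. Put $\beta=b\cdot y$. Comparing absolute values, we get
\begin{equation}\label{eq:beta}
\lvert\ell_1(\mu)\rvert^2=e^{4\beta}\,\lvert\ell_2(\mu)\rvert^2.
\end{equation}

Let $\gamma\colon I\to M$ be the maximal integral curve of the nowhere vanishing field $\grad\beta$ through a point where $f\neq0$. Along it, $\dot\mu_j=\langle J\xi_j,\grad\beta\rangle=b_j$, so $\mu\circ\gamma$ is an affine function of $t$. By~\eqref{eq:beta}, $q(t)=e^{4\beta(\gamma(t))}$ is a rational function. Hence $\lvert\dot\gamma\rvert^2=\dot\beta=\dot q/(4q)$ is a rational function with at most simple poles, and $\gamma$ has finite length on bounded intervals. Since $M$ is complete, $I=\R$. Then $q$ is a positive, strictly increasing rational function on $\R$. This is impossible, because a positive rational function has the same limit in $[0,\infty]$ at $+\infty$ and at $-\infty$.
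\end{proof}

By Proposition~\ref{prop:model}, a manifold with an admissible subalgebra therefore has a model. The fixed point argument in the next proof goes back to Vinberg~\cite{Vinberg}.

\begin{proposition}\label{prop:conjugate}
Let $\g{s}\subset\g{g}$ be any model of $M$. Every admissible subalgebra $\g{h}$ is $G$-conjugate to an abelian Lagrangian subalgebra of $\g{s}$.
\end{proposition}

\begin{proof}
Let $K$ be the isotropy group at the base point $o$. As $G=KS$, the conjugates of $\g{s}$ form a compact $G$-invariant subset of the projective space of $\Lambda^{2n}\g{g}$. If an endomorphism $B$ has real eigenvalues, then every orbit of $e^{tB}$ in projective space converges to a fixed point as $t\to\infty$. By Lemma~\ref{lemma:real}, this applies to each element of $\g{h}$. Running through a basis of $\g{h}$, and passing each time to the compact set of fixed points, we find a conjugate of $\g{s}$ normalized by $\g{h}$. So we may assume $[\g{h},\g{s}]\subset\g{s}$.

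Write $\xi\in\g{h}$ as $T+X$ with $T\in\g{k}$ and $X\in\g{s}$. Then $T$ normalizes $\g{s}$, so $\R T+\g{s}$ is solvable. By Lie's theorem, $\ad(\xi)$ and $\ad(X)$ are simultaneously triangular on $\g{s}\otimes\C$. Both have real eigenvalues, and hence so does $\ad(T)\vert_{\g{s}}$. But this is the isotropy action of $T$ on $\g{s}\cong T_oM$, which is skew-symmetric. Therefore $T=0$ and $\g{h}\subset\g{s}$. Finally, $\g{h}$ is Lagrangian in $\g{s}$, since it is the tangent space at $o$ to its orbit.
\end{proof}

\subsection{Abelian subalgebras of normal $j$-algebras}\label{subsec:abelian}\hfill

We use the notation of \S\ref{subsec:hkm}. The induction below runs along Pyatetskii-Shapiro's decomposition of a normal $j$-algebra into elementary ones~\cite{PS}.

\begin{proposition}\label{prop:abelian}
Let $\g{h}$ be an abelian subalgebra of half dimension in a normal $j$-algebra $\g{s}$. Then $\g{h}=\g{h}_1\oplus\dots\oplus\g{h}_r$, where $\g{h}_i$ is a line in $\R A_i\oplus\R E_i$ if $i$ is isolated, and otherwise
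\[
\g{h}_i=\R E_i\oplus\bigoplus_{j>i}\g{s}^+_{ij}\oplus\g{w}_i
\]
for a Lagrangian subspace $\g{w}_i$ of $\g{u}_i$.
\end{proposition}

\begin{proof}
We argue by induction on $r$, the case $r=0$ being trivial. Put
\[
\g{v}=\g{u}_1\oplus\bigoplus_{j>1}(\g{s}^-_{1j}\oplus\g{s}^+_{1j}),\qquad
\g{e}=\R A_1\oplus\g{v}\oplus\R E_1,\qquad \g{m}=\g{s}\ominus\g{e}.
\]
The root decomposition shows that $\g{e}$ is a $J$-invariant ideal, and that $\g{m}$ is a normal $j$-algebra of rank $r-1$ which commutes with $A_1$ and $E_1$ and normalizes $\g{v}$. For $v,w\in\g{v}$ we have $[v,w]=\omega(v,w)E_1/\phi(E_1)$, where $\phi(E_1)=\lvert A_1\rvert^2>0$. By the Jacobi identity, $\g{m}$ acts on $\g{v}$ by infinitesimally symplectic maps.

Since $\omega=\phi([\cdot,\cdot])$, abelian subalgebras are isotropic. So $\g{h}\cap\g{e}$ and the projection of $\g{h}$ onto $\g{m}$ have at most half the dimension of $\g{e}$ and $\g{m}$, respectively. Their dimensions add up to $\dim\g{h}$, so equality holds in both cases.

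If $\g{v}=0$, the index $1$ is isolated and $\g{h}\cap\g{e}$ is a line. This line is its own centralizer in $\g{e}$. Hence $\g{h}=(\g{h}\cap\g{e})\oplus(\g{h}\cap\g{m})$, and we conclude by induction.

Assume $\g{v}\neq0$. Then $\dim(\g{h}\cap\g{e})\geq2$, so $\g{h}$ meets $\g{v}\oplus\R E_1$ non-trivially. An element of $\g{e}$ with non-zero $A_1$-component acts invertibly on $\g{v}\oplus\R E_1$, so it cannot lie in $\g{h}$. Counting dimensions, we get $\g{h}\cap\g{e}=W\oplus\R E_1$, where $W$ is a Lagrangian subspace of $\g{v}$. Let $aA_1+v+cE_1+x\in\g{h}$, with $v\in\g{v}$ and $x\in\g{m}$. It commutes with $E_1$, so $a=0$. It commutes with $W$, so $[v,W]=0$ and $[x,W]=0$, as these brackets lie in $\R E_1$ and $\g{v}$, respectively. Thus $v\in W$, and
\[
\g{h}=W\oplus\R E_1\oplus(\g{h}\cap\g{m}).
\]
For $x\in\g{h}\cap\g{m}$, the infinitesimally symplectic map $\ad(x)\vert_{\g{v}}$ kills the Lagrangian subspace $W$. Therefore
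\begin{equation}\label{eq:nilpotent}
[x,\g{v}]\subset W\qquad\text{and}\qquad \ad(x)^2\g{v}=0.
\end{equation}

By induction, $\g{h}\cap\g{m}$ has the asserted form in $\g{m}$. Let $j>1$ be such that $\g{s}^+_{1j}\neq0$. If $j$ is not isolated in $\g{m}$, then $E_j\in\g{h}$. If it is, then $\g{h}$ contains a non-zero vector $aA_j+cE_j$. This vector acts on $\g{s}^+_{1j}$ as the scalar $a/2$, so $a=0$ by~\eqref{eq:nilpotent}, and again $E_j\in\g{h}$. In particular, $\g{h}_2,\dots,\g{h}_r$ have the asserted form in $\g{s}$ as well. By~\eqref{eq:brackets} and~\eqref{eq:nilpotent}, we have $\g{s}^+_{1j}=[E_j,\g{s}^-_{1j}]\subset W$. So $W$ contains $\bigoplus_j\g{s}^+_{1j}$. Being Lagrangian, it is orthogonal to $\bigoplus_j\g{s}^-_{1j}$, and hence $W=\bigoplus_j\g{s}^+_{1j}\oplus\g{w}_1$ with $\g{w}_1$ Lagrangian in $\g{u}_1$.
\end{proof}

\begin{lemma}\label{lemma:unique}
Let $\g{s}$ be a normal $j$-algebra, and let $\g{w}$, $\g{w}'$ be Lagrangian subspaces of $\g{s}(\half)$ with $[\g{w},\g{w}]=[\g{w}',\g{w}']=0$. Then $\g{s}(1)\oplus\g{w}$ is an abelian Lagrangian ideal of $\g{s}$. Moreover, some unitary automorphism of $\g{s}$ maps $\g{w}$ onto $\g{w}'$ and is the identity on $\g{s}(0)\oplus\g{s}(1)$.
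\end{lemma}

\begin{proof}
The subalgebra $\g{s}(1)\oplus\g{w}$ is abelian of half dimension, so $\g{w}=\bigoplus\g{w}_i$ by Proposition~\ref{prop:abelian}. To see that it is an ideal, it is enough to show that each $T\in\g{s}^-_{ij}$ normalizes $\g{w}$. We have $[T,\g{u}_j]\subset\g{u}_i$ and $[T,\g{u}_k]=0$ for $k\neq j$. For $u\in\g{w}_j$ and $w\in\g{w}_i$, the Jacobi identity gives $[[T,u],w]=0$. Hence $\omega([T,u],\g{w}_i)=0$, which means that $[T,u]\in\g{w}_i$.

For $\psi\in\g{s}(1)^*$, define an endomorphism $B_\psi$ of $\g{s}(\half)$ by $\psi([u,v])=\omega(B_\psi u,v)$. Let $\mathcal{A}$ be the set of all $B_\psi$ and all $\ad(T)\vert_{\g{s}(1/2)}$ with $T\in\g{s}(0)$. These maps are complex linear by~\eqref{eq:brackets}, and they preserve $\g{w}$ and $\g{w}'$. So they commute with the conjugations $\tau$, $\tau'$ of $\g{s}(\half)$ with respect to the real forms $\g{w}$, $\g{w}'$, and with the unitary map $\nu=\tau'\tau$. Since $\tau$ is antilinear and $\tau\nu\tau=\nu^{-1}$, it preserves each eigenspace of $\nu$.

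Let $\sigma$ act on each eigenspace of $\nu$ as a square root of the eigenvalue. Then $\sigma$ is unitary, commutes with $\mathcal{A}$, and satisfies $\sigma\tau\sigma^{-1}=\sigma^2\tau=\tau'$. Thus $\sigma\g{w}=\g{w}'$. As $\sigma$ commutes with $\mathcal{A}$ and preserves $\omega$, its extension by the identity on $\g{s}(0)\oplus\g{s}(1)$ is an automorphism of $\g{s}$.
\end{proof}

To pass from models to normal $j$-algebras, let $\g{h}$ be an abelian Lagrangian subalgebra of a model $\g{s}$. In $\hat{\g{s}}$, the bracket of $X,Y\in\g{h}$ is a multiple $cE$ of $E$, and $c=\phi(cE)=\omega(X,Y)=0$. Hence
\begin{equation}\label{eq:lift}
\hat{\g{h}}=\R E\oplus\g{h}\quad\text{is an abelian subalgebra of half dimension in }\hat{\g{s}}.
\end{equation}

\begin{proposition}\label{prop:homogeneous}
Let $M=D_1\times\dots\times D_m\times M'$ be as in the Main Theorem, and suppose that $\g{g}$ has admissible subalgebras. Then the orbit foliation of each of them is a product of foliations of the factors, and the foliation of $M'$ is standard. Up to holomorphic congruence, the latter does not depend on the subalgebra.
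\end{proposition}

\begin{proof}
By Lemma~\ref{lemma:real} and Proposition~\ref{prop:model}, $M'$ has a model $\g{s}'$. Let $\g{d}_i$ be the two-dimensional normal $j$-algebra of $D_i$. Then $\g{s}=\g{d}_1\oplus\dots\oplus\g{d}_m\oplus\g{s}'$ is a model of $M$, and $\hat{\g{s}}=\g{d}_1\oplus\dots\oplus\g{d}_m\oplus\hat{\g{s}}'$. The connected group $G$ acts on $M$ factor by factor. So, by Proposition~\ref{prop:conjugate}, it suffices to consider abelian Lagrangian subalgebras $\g{h}\subset\g{s}$.

Since $M'$ has no hyperbolic plane factor, the only index of $\hat{\g{s}}'$ that can be isolated is that of $(A,E)$. As $E\in\hat{\g{h}}$, Proposition~\ref{prop:abelian} and~\eqref{eq:lift} give
\[
\hat{\g{h}}=\g{l}_1\oplus\dots\oplus\g{l}_m\oplus\hat{\g{s}}'(1)\oplus\g{w},
\]
where $\g{l}_i\subset\g{d}_i$ is a line and $\g{w}$ is an abelian Lagrangian subspace of $\hat{\g{s}}'(\half)$. Thus $\g{h}=\g{l}_1\oplus\dots\oplus\g{l}_m\oplus\g{h}'$, where $\g{h}'=(\hat{\g{s}}'(1)\oplus\g{w})\ominus\R E$. By Lemma~\ref{lemma:unique}, $\g{h}'$ is an abelian Lagrangian ideal of $\g{s}'$. The same lemma relates any two choices of $\g{w}$ by a unitary automorphism of $\hat{\g{s}}'$ that fixes $A$ and $E$. This restricts to a unitary automorphism of $\g{s}'$, which integrates to a holomorphic isometry of $M'$ carrying one foliation to the other.
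\end{proof}

\subsection{Conclusion of the proof}\label{subsec:end}\hfill

Standard foliations are Riemannian and Lagrangian. Conversely, let $\cF$ be a Riemannian Lagrangian foliation on $M$. By Propositions~\ref{prop:osculating} and~\ref{prop:homogeneous}, $M'$ has a standard foliation $\cF_0$. Its product with horocycle foliations of the $D_i$ is a standard foliation of $M$. This proves the first assertion of the Main Theorem.

\subsection*{The foliation is a product}
Each $\cF_p$ is a product foliation. Hence $\cV$ is the sum of its intersections $\cV_i$ with the tangent bundles of the factors $D_1,\dots,D_m,M'$, and $\Gamma_UV=0$ if $U$ and $V$ are tangent to different factors. Let $U$ be a section of $\cV_i$, and let $v$ be tangent to another factor. Then $\nabla_vU=\bar\nabla_vU$ is vertical. It is also tangent to the $i$-th factor, so it lies in $\cV_i$. Thus $\cV_i$ is parallel in the directions of the other factors, that is, it comes from a distribution on the $i$-th factor. Therefore $\cF$ is a product of Riemannian Lagrangian foliations of the factors.

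\subsection*{The factor $M'$}
To prove (a), we may assume $M=M'$. By Proposition~\ref{prop:homogeneous}, all $\cF_p$ are congruent to $\cF_0$, and $\cF_0$ is invariant under a transitive group of holomorphic isometries. Since $\cF$ and $\cF_p$ have the same cubic form at $p$, the norms $\lvert C\rvert$ and $\lvert\tr C\rvert$ of $\cF$ are constant on $M$.

We show that $\partial C=0$, working on the universal cover $\R^n$ of a leaf. Let $N$ be the vector field dual to the $1$-form $\tr C$. The endomorphism $B=\partial N$ is symmetric by Lemma~\ref{lemma:local}(iii). Since $\lvert N\rvert$ is constant, $BN=0$. So the integral curves of $N$ are defined on all of $\R$, and differentiating $BN=0$ gives $\partial_NB=-B^2$. A non-zero symmetric solution of this Riccati equation blows up in finite time, forwards or backwards. Hence $B=0$. As $\partial^2C$ is totally symmetric, we obtain $\Delta C=\partial^2\tr C=0$. Then $0=\half\Delta\lvert C\rvert^2=\lvert\partial C\rvert^2$.

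Now let $U$ be a $\partial$-parallel vertical field along a curve in the leaf $L$ through $p$, and let $V$ be the velocity of the curve. By $\partial C=0$ and Lemma~\ref{lemma:local}(iii),
\[
\nabla_VU=\Gamma_UV,\qquad \nabla_V(\Gamma_U)=[\Gamma_V,\Gamma_U]=R(V,U).
\]
So $(U,\Gamma_U)$ solves~\eqref{eq:transport}. This shows that $\g{h}_q=\g{h}_p$ for all $q\in L$. In particular, the fields in $\g{h}_p$ are tangent to $L$ and parallel on it, so $H_p$ preserves $L$. For $h\in H_p$ we get $h(\Sigma_p)=\exp_{h(p)}(\cH_{h(p)})=\Sigma_{h(p)}$, and $\g{h}_p=\g{h}_{h(p)}$ spans $\cV$ along this submanifold. Since $H_p\cdot\Sigma_p=M$, we conclude that $\cF=\cF_p$. This proves (a).

\subsection*{Hyperbolic planes}
Let $\gamma$ be a complete unit speed curve with geodesic curvature $\kappa$ in the plane of curvature $-c^2$. Its normal exponential map pulls back the metric to
\[
dt^2+\Bigl(\cosh ct-\frac{\kappa(s)}{c}\sinh ct\Bigr)^2ds^2.
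\]
If $\lvert\kappa\rvert\leq c$, this dominates the complete metric $dt^2+e^{-2c\lvert t\rvert}ds^2$. So the normal exponential map is a diffeomorphism, and the parallel curves form a Riemannian foliation, which is automatically Lagrangian. Conversely, if $\gamma$ is a leaf of a Riemannian foliation, then $\partial/\partial s$ is a holonomy field along each normal geodesic. It does not vanish, so $\lvert\kappa\rvert\leq c$. It is vertical, so the leaves are the curves parallel to $\gamma$. This completes the proof of (b).

If a product foliation is homogeneous, then so is each $\cF_i$, and its leaves have constant geodesic curvature. A complete curve with constant $\lvert\kappa\rvert\leq c$ is a horocycle, a geodesic, or equidistant to a geodesic. The two resulting foliations are homogeneous, which proves (c).

\subsection*{Quotients}
Let $\delta$ be a deck transformation of $M$ over a homogeneous K\"ahler manifold. It commutes with the lifts of the Killing fields of the quotient. These generate a transitive group, so $\delta$ has constant displacement. Given a foliation as in (b), choose a simply transitive split solvable group $S=S_1\times\dots\times S_m\times S'$ for which $\cF'$ is the orbit foliation of a normal subgroup of $S'$. By a theorem of Wolf~\cite[Theorem~2.5]{Wolf}, if an exponential solvable group acts effectively, transitively and isometrically on a space, then every isometry of bounded displacement is a central element of that group. The groups $S_i$ have trivial center, so $\delta\in S'$. Hence $\delta$ preserves the foliation. This proves (d) and finishes the proof of the Main Theorem.\qed

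\subsection{Siegel domains and Hermitian symmetric spaces}\label{subsec:symmetric}\hfill

We first record the existence criterion contained in the preceding arguments.

\begin{proposition}\label{prop:criterion}
If $M$ has no model, it carries no Riemannian Lagrangian foliation. If $\g{s}$ is any model of $M$, then $M$ carries one if and only if there are Lagrangian subspaces $\g{w}_i\subset\g{u}_i$ of the root spaces $\g{u}_i$ of $\hat{\g{s}}$ such that $[\g{w}_i,\g{w}_j]=0$ for all $i,j$.
\end{proposition}

\begin{proof}
If a foliation exists, then $M$ has a model by Proposition~\ref{prop:osculating}, Lemma~\ref{lemma:real} and Proposition~\ref{prop:model}. The subspaces $\g{w}_i$ come from Proposition~\ref{prop:conjugate}, \eqref{eq:lift} and Proposition~\ref{prop:abelian}. Conversely, given the $\g{w}_i$, Lemma~\ref{lemma:unique} shows that $(\hat{\g{s}}(1)\oplus\bigoplus\g{w}_i)\ominus\R E$ is an abelian Lagrangian ideal of $\g{s}$.
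\end{proof}

When $\g{r}=0$, the manifold $M$ is biholomorphic to the Siegel domain associated with $\g{s}$. The imaginary part of its defining Hermitian map is a non-zero multiple of the Lie bracket on $\g{s}(\half)$, see~\cite{PS}. By Proposition~\ref{prop:abelian}, the criterion then says that this map is real on some real form of $\g{s}(\half)$.

\begin{proof}[Proof of the Corollary]
If there is a compact factor, then $\omega$ is not exact and no foliation exists. Otherwise, a model is given by the direct sum of an abelian algebra and the Iwasawa algebras $\g{a}\oplus\g{n}$ of the irreducible factors. For each irreducible factor, the roots in \S\ref{subsec:hkm} are the positive restricted roots, and the $\alpha_i$ are mutually orthogonal. The root system is of type $C_r$ if the factor is of tube type, and of type $BC_r$ otherwise~\cite{KW,Moore}.

In the first case $\g{s}(\half)=0$, and $\g{s}(1)$ generates the real translations of $V+i\Omega$. In type $BC_1$, that is, for $\CH^n$ with $n\geq2$, any Lagrangian subspace of $\g{u}_1$ is abelian. So all the factors listed in the Corollary have standard foliations, and the uniqueness assertion follows from the Main Theorem.

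It remains to show that the criterion of Proposition~\ref{prop:criterion} fails if some factor has type $BC_r$ with $r\geq2$. For this factor $\g{u}_1$, $\g{u}_2$ and $\g{s}^+_{12}$ are non-zero. Suppose that $[\g{w}_1,\g{w}_2]=0$ for Lagrangian subspaces $\g{w}_i\subset\g{u}_i$, and take non-zero vectors $w\in\g{w}_1$ and $u\in\g{w}_2$. Let $\theta$ be the Cartan involution and $\mathcal{B}$ the Killing form. On $\g{n}$, the metric is a multiple of $\mathcal{B}_\theta=-\mathcal{B}(\theta\,\cdot,\cdot)$. For $w'\in\g{u}_1$ we have
\[
\mathcal{B}_\theta([\theta w,E_1],w')=-\mathcal{B}_\theta(E_1,[w,w'])=-\frac{\mathcal{B}_\theta(E_1,E_1)}{\phi(E_1)}\langle Jw,w'\rangle.
\]
So $Jw$ is a multiple of $[\theta w,E_1]$. For the copy of $\g{sl}_2(\R)$ generated by $w$ and $\theta w$, the vector $u$ has weight zero and is killed by $\ad(w)$. Hence it is also killed by $\ad(\theta w)$. Since $[E_1,u]=0$, it follows that $[Jw,u]=0$. As $w\in\g{w}_1$ was arbitrary, $[u,\g{u}_1]=0$.

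On the other hand, $\g{s}^+_{12}$ has positive weight for the copy of $\g{sl}_2(\R)$ generated by $u$ and $\theta u$, so it lies in the image of $\ad(u)$. Comparing roots gives $\g{s}^+_{12}=[u,\g{u}_1]=0$, a contradiction.
\end{proof}

\end{document}
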